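\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cH{{\mathcal H}}
\def\bE{{\mathbf E}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\ep{\varepsilon}
\def\ddb{\sqrt{-1}\,\partial\overline{\partial}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}

\title{Uniqueness of extremal K\"ahler metrics and\\
weighted approximate geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Main Results}

In this note we give a short proof of the uniqueness of extremal
K\"ahler metrics. It works with smooth paths of smooth metrics, and
it requires no estimate on their second derivatives. The same
argument shows that a metric of constant scalar curvature minimizes
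the K-energy.

Let $M$ be a compact connected K\"ahler manifold of complex dimension
$n$, and let $\Aut_0(M)$ be the identity component of its group of
holomorphic transformations. A K\"ahler metric $\omega$ is extremal
in the sense of Calabi \cite{calabi82} when the gradient of its scalar
curvature $s(\omega)$ is holomorphic. We will prove

\begin{theo}\label{th:unique}
If $\omega_1$ and $\omega_2$ are extremal K\"ahler metrics on $M$ in
the same K\"ahler class, then $\sigma^*\omega_1=\omega_2$ for some
$\sigma\in\Aut_0(M)$.
\end{theo}

For K\"ahler-Einstein metrics this is due to Calabi and, in the
positive case, to Bando and Mabuchi \cite{BM}. Chen \cite{chen}
treated constant scalar curvature metrics when $c_1(M)\le 0$, and
Donaldson \cite{dona} and Mabuchi \cite{ma04} treated rational
classes. The general statement is the main theorem of Chen and Tian
\cite{CT04,CT08}. They derived it from a partial regularity theory for
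the homogeneous complex Monge-Amp\`ere equation.\footnote{Ross and
Witt Nystr\"om \cite{RWN} later showed that this partial regularity
does not hold as stated in \cite{CT08}; see the discussion in
\cite{BB}. It plays no role here.}

The standard proof today is that of Berman and Berndtsson \cite{BB}
(also see \cite{BB25}). It has three stages. The first is Chen's weak
geodesic, with its bound on the complex Hessian. The second is the
convexity of the K-energy along this geodesic, which rests on the
plurisubharmonic variation of Bergman kernels and on their asymptotics
for non-smooth weights. Chen, Li and P\u aun \cite{CLP} obtained this
stage from a family of fiberwise Monge-Amp\`ere equations instead. In
the third stage one adds a strictly convex functional to the K-energy,
after minimizing that functional over an orbit of automorphisms (also
see \cite{CPZ}). The proof below goes through none of these stages.

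Recall the K-energy of Mabuchi \cite{ma86}. It is defined on
\[
\cH=\{\varphi\in C^\infty(M,\RR)~|~\omega_\varphi=\omega+\ddb\varphi>0\}
\]
by
\[
\bE_\omega(\varphi)=-\int_0^1 dt\int_M\dot\phi_t\,
\big(s(\omega_{\phi_t})-\mu\big)\,\omega_{\phi_t}^n ,
\]
where $\mu$ is the average scalar curvature and $\phi_t$ is any smooth
path in $\cH$ from $0$ to $\varphi$. On the way to Theorem
\ref{th:unique} we recover the second theorem stated in \cite{CT04},
which was also proved in \cite{BB}.

\begin{theo}\label{th:minimum}
If $\omega$ has constant scalar curvature, then $\bE_\omega\ge0$ on
$\cH$.
\end{theo}

Both theorems come from one Monge-Amp\`ere equation. To write it down
we fix some notation. Functions are real valued. For a K\"ahler metric
$(g_{j\bar k})$ we put
\[
\Delta f=g^{j\bar k}f_{j\bar k},\qquad
\nabla f=\re\big(g^{j\bar k}f_{\bar k}\,\partial_j\big),\qquad
\langle\nabla f,\nabla v\rangle=(\nabla f)v=(\nabla v)f,
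\]
and $s$ is the trace of $\Ric=-\ddb\log\det(g_{j\bar k})$. Along a
path $\phi=\phi_t$ in $\cH$ these operators refer to $\omega_{\phi_t}$.
The acceleration of the path is
\[
c=\ddot\phi-|\nabla\dot\phi|^2,
\]
and geodesics are the paths with $c=0$. Now fix $\varphi\in\cH$ and a
constant $A>0$ with
\begin{equation}\label{eq:A}
\Ric(\omega)\le A\,\omega .
\end{equation}
For a small number $\ep>0$ and a small function $u$, consider
\begin{equation}\label{eq:main}
c\;\omega_\phi^n=\ep^{n+1}e^{-A\phi}\,\omega^n,\qquad
\phi_0=u,\quad \phi_1=\varphi .
\end{equation}

Our proof is built on two observations. The first concerns the factor
$e^{-A\phi}$. Without it, (\ref{eq:main}) is Chen's equation for
approximate geodesics. His computation of the second derivative of the
K-energy \cite{chen} then leaves a term containing the trace of
$\Ric(\omega)$ with respect to $\omega_\phi$, and this is the reason
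for his assumption $c_1(M)\le0$. The factor $e^{-A\phi}$ replaces
$\Ric(\omega)$ in that term by $\Ric(\omega)-A\omega$, which has the
good sign on every manifold.\footnote{Absorbing curvature by a multiple
of the potential is familiar from the second order estimate of Aubin
and Yau (cf.\ \cite{yau}). Volume forms of this kind are used in
\cite{BB,CLP} to truncate the entropy, and almost convexity of the
truncated K-energy along Chen's paths is studied in \cite{CLP,li}. Here
the weight enters the equation of the path, and no truncation is
needed.}

The second observation is modeled on a fact about convex functions on
$\RR^k$: the segment joining two critical points starts off in the
kernel of the Hessian. By moving the end point $u$, we will show that
the initial velocities of our paths between two extremal metrics
converge to a function with holomorphic gradient. The flow of this
gradient gives $\sigma$.\footnote{Berman and Berndtsson, following the
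strategy of \cite{BM}, also displace end points to first order and use
the linearized scalar curvature. They do so to produce almost critical
points of their perturbed functional. Here the displacement is an
arbitrary test function.}

The only result from nonlinear analysis that we quote is the
solvability of the non-degenerate Dirichlet problem. It goes back to
\cite{CKNS,guan} for domains in $\CC^d$, and we use the version of Guan
and Li. Note that it assumes no monotonicity of $\Psi$ in the last
variable.

\begin{theo}[{\cite[Theorem 1.1]{GL}}]\label{th:GL}
Let $(N,\Theta)$ be a compact Hermitian manifold of dimension $d\ge2$
with smooth non-empty boundary, $\chi$ a smooth real $(1,1)$-form on
$N$, and $\Psi$ a smooth positive function on $N\times\RR$. Suppose that
$\ell\in C^\infty(N)$ satisfies $\chi+\ddb\ell>0$ and
$(\chi+\ddb\ell)^d\ge\Psi(\cdot,\ell)\,\Theta^d$. Then there is a function
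$\phi$, smooth up to the boundary, such that
\[
\chi+\ddb\phi>0,\qquad(\chi+\ddb\phi)^d=\Psi(\cdot,\phi)\,\Theta^d,\qquad
\phi|_{\partial N}=\ell|_{\partial N}.
\]
\end{theo}

This is applied for each $\ep$ separately, and it supplies no uniform
estimate. Apart from it, we use only linear elliptic regularity and two
classical facts stated below, namely the Lichnerowicz formula and the
conjugacy of the isometry groups of extremal metrics.

Let $\|\cdot\|$ be a multiple of the $C^2$-norm on $M$, so large that
$\omega_u\ge\omega/2$ whenever $\|u\|\le2$. Everything we need to know
about (\ref{eq:main}) is contained in the following

\begin{theo}\label{th:paths}
Let $\omega$ be any K\"ahler metric, and fix $A$ and $\varphi$ as above.
There are constants $\ep_0,C>0$ and a continuous function $h$ on $M$
such that, for every $0<\ep\le\ep_0$ and every smooth $u$ with
$\|u\|\le1/2$, problem (\ref{eq:main}) has a smooth solution
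$\phi=\phi^{\ep,u}:[0,1]\to\cH$ with these properties:
\begin{enumerate}
\item Each $\phi_t$ is invariant under all holomorphic transformations
which preserve $\omega$, $u$ and $\varphi$.
\item For each $t$,
\[
\int_M c\;\omega_\phi^n\le C\ep^2,\qquad
\int_M s(\omega_\phi)\,c\;\omega_\phi^n\le C\ep^2 .
\]
\item $\sup_M|\dot\phi_0-h|\le C(\ep+\|u\|)$.
\end{enumerate}
\end{theo}

We prove this theorem first. As in the work of Semmes \cite{semmes} and
Donaldson \cite{dona99}, we regard paths as functions on
$N=\Sigma\times M$, where
\[
\Sigma=\{z\in\CC~|~0\le z+\bar z\le1\}/\sqrt{-1}\,\ZZ,\qquad t=z+\bar z .
\]
Let $\pi_2:N\to M$ be the projection and
$\Theta=\pi_2^*\omega+\sqrt{-1}\,dz\wedge d\bar z$. Call
$\phi\in C^\infty(N)$ admissible if $\Omega_\phi=\pi_2^*\omega+\ddb\phi$
is positive on $N$, and then put
\[
P(\phi)=\big(\Omega_\phi^{n+1}/\Theta^{n+1}\big)^{1/(n+1)} .
\]
If $\phi$ depends on $z$ only through $t$, it is admissible exactly when
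$\phi_t\in\cH$ and $c>0$, and expanding the determinant gives
\begin{equation}\label{eq:det}
P(\phi)^{n+1}=c\;\omega_\phi^n/\omega^n .
\end{equation}
The operator $P$ is concave, by Minkowski's determinant inequality. It
also obeys the comparison principle: if $\phi,\psi$ are admissible,
$P(\psi)\ge P(\phi)$ and $\psi=\phi$ on $\partial N$, then $\psi\le\phi$.
This is the linear maximum principle for the inequality
$\ddb(\psi-\phi)\wedge\sum_{k=0}^n\Omega_\psi^k\wedge\Omega_\phi^{n-k}\ge0$.

Our barriers are the functions
\[
\ell_w=(1-t)w+t\varphi-Kt(1-t),\qquad \|w\|\le2 .
\]
The metrics along these paths are bounded below by a fixed positive
multiple of $\omega$, and the acceleration is
$2K-|\nabla(\varphi-w)|^2$. So we may fix $K$ such that all the $\ell_w$
are admissible and $P(\ell_w)\ge2$.

For $\|u\|\le1/2$, let $\cA_u$ be the set of all admissible $\phi$ with
$P(\phi)\le1$ which equal $u$ on $\{t=0\}$ and $\varphi$ on $\{t=1\}$.
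For $\phi\in\cA_u$ write $\hat\phi=\phi-(1-t)u-t\varphi$.

\begin{lemm}\label{le:compare}
Let $\phi\in\cA_u$, $\psi\in\cA_v$ and
$\lambda=\max\{\|u-v\|,\ \sup_N|P(\phi)-P(\psi)|\}$. Then
\begin{equation}\label{eq:C0}
-Kt(1-t)\le\hat\phi\le0,
\end{equation}
\begin{equation}\label{eq:stable}
|\hat\phi-\hat\psi|\le\lambda Kt(1-t).
\end{equation}
\end{lemm}

\begin{proof}
The function $\hat\phi$ is subharmonic on each $\Sigma\times\{x\}$ and
vanishes on the boundary, so $\hat\phi\le0$. The comparison principle
gives $\phi\ge\ell_u$. This proves (\ref{eq:C0}).

If $\lambda=0$, the comparison principle gives $\phi=\psi$. Otherwise
$0<\lambda\le1$, and $w=v+(u-v)/\lambda$ satisfies $\|w\|\le2$. The
admissible function $(1-\lambda)\psi+\lambda\ell_w$ has the same boundary
values as $\phi$, and
\[
P\big((1-\lambda)\psi+\lambda\ell_w\big)\ge(1-\lambda)P(\psi)+2\lambda
\ge P(\psi)+\lambda\ge P(\phi).
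\]
Hence it lies below $\phi$. Subtracting $(1-t)u+t\varphi$ and using
$\hat\psi\le0$, we get
\[
\hat\phi\ge(1-\lambda)\hat\psi-\lambda Kt(1-t)\ge\hat\psi-\lambda Kt(1-t).
\]
Exchanging $\phi$ and $\psi$ gives (\ref{eq:stable}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:paths}]
By (\ref{eq:C0}) there is a constant $B$ with $|\phi|\le B$ for all
$\phi\in\cA_u$ and all $\|u\|\le1/2$. Choose a smooth positive function
$F$ on $\RR$, with $F$ and $F'$ bounded, such that $F(x)=e^{-Ax/(n+1)}$ for
$|x|\le B$. Take $\ep_0\le1$ with $\ep_0\sup F\le1$ and
$\ep_0K\sup|F'|\le1$.

Theorem \ref{th:GL}, with the subsolution $\ell_u$, gives a solution
$\phi\in\cA_u$ of $P(\phi)=\ep F(\phi)$. If $\psi\in\cA_u$ is another
solution, then by (\ref{eq:stable})
\[
\sup|\phi-\psi|\le\tfrac14K\ep\sup|F(\phi)-F(\psi)|
\le\tfrac14\sup|\phi-\psi| ,
\]
so $\psi=\phi$. Being unique, $\phi$ is invariant under the rotations of
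$\Sigma$ and under the transformations in (1). Thus it is a path in
$\cH$, and it solves (\ref{eq:main}) by (\ref{eq:det}) and the bound
$|\phi|\le B$.

The first inequality in (2) follows from (\ref{eq:main}), since
$|\phi|\le B$ and $\ep^{n+1}\le\ep^2$. For the second, fix $t$, take the
logarithm of (\ref{eq:main}) and apply $\ddb$ on $M$. By (\ref{eq:A}),
\[
\Ric(\omega_\phi)=\Ric(\omega)+A(\omega_\phi-\omega)+\ddb\log c
\le A\,\omega_\phi+\ddb\log c .
\]
So $s(\omega_\phi)\le nA+\Delta\log c$. Multiplying by $c$ and integrating
by parts, we obtain
\[
\int_Ms(\omega_\phi)\,c\;\omega_\phi^n\le nA\int_Mc\;\omega_\phi^n
-\int_M\frac{|\nabla c|^2}{c}\,\omega_\phi^n\le C\ep^2 .
\]

Finally, apply (\ref{eq:stable}) to $\phi^{\ep,u}$ and $\phi^{\delta,0}$,
for which $\lambda\le\|u\|+(\ep+\delta)\sup F$. Dividing by $t$ and
letting $t\to0$, we find
\[
\sup_M\big|\dot\phi^{\ep,u}_0-\dot\phi^{\delta,0}_0\big|
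\le C(\ep+\delta+\|u\|).
\]
The case $u=0$ shows that $\dot\phi_0^{\delta,0}$ converges uniformly as
$\delta\to0$. Its limit $h$ satisfies (3).
\end{proof}

To apply this theorem we recall some standard calculus on $\cH$. Let
$\cD f=\overline\partial(g^{j\bar k}f_{\bar k}\partial_j)$, and let
$Lf=\re(\cD^*\cD f)$. The Lichnerowicz formula (see
\cite[Chapter 4]{sz}) reads
\[
Lf=\Delta^2f+\Ric^{j\bar k}f_{j\bar k}+\langle\nabla s,\nabla f\rangle .
\]
The operator $L$ is elliptic and self-adjoint, and the integral of $fLf$
equals that of $|\cD f|^2$. Hence $Lf=0$ if and only if $Z=\nabla f$ is
holomorphic. In that case $JZ$ is both holomorphic and Hamiltonian, so
its flow consists of holomorphic isometries. Here $J$ is the complex
structure.

For functions $f=f_t$ along a path $\phi$ in $\cH$, put
$D_tf=\dot f-\langle\nabla f,\nabla\dot\phi\rangle$. This operator
satisfies the Leibniz rule, and
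\begin{equation}\label{eq:calculus}
\frac{d}{dt}\int_Mf\,\omega_\phi^n=\int_MD_tf\;\omega_\phi^n,\qquad
D_t\dot\phi=c,\qquad D_t\,s(\omega_\phi)=-L\dot\phi .
\end{equation}
The first identity follows from
$\partial_t\,\omega_\phi^n=\Delta\dot\phi\;\omega_\phi^n$ by integration by
parts. The last follows from
$\partial_t\,s(\omega_\phi)=-\Delta^2\dot\phi-\Ric^{j\bar k}\dot\phi_{j\bar k}$
and the Lichnerowicz formula. The next lemma is also well known.

\begin{lemm}\label{le:potential}
Let $\psi\in\cH$, and let $f$ be a smooth function whose
$\omega_\psi$-gradient $Z$ is holomorphic. Let $\phi$ be a path in $\cH$
with $(JZ)(\phi_t-\psi)=0$. Then $f_t=f+Z(\phi_t-\psi)$ satisfies, with
respect to $\omega_{\phi_t}$,
\[
\nabla f_t=Z,\qquad Lf_t=0,\qquad D_tf_t=0,\qquad |f_t|\le\sup_M|f| .
\]
\end{lemm}

\begin{proof}
Let $(g_{j\bar k})$ be the metric $\omega_\psi$, let
$Y=g^{j\bar k}f_{\bar k}\partial_j=Z-\sqrt{-1}JZ$, and let $v=\phi_t-\psi$.
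Since $Y$ is holomorphic,
$Y^j(g_{j\bar k}+v_{j\bar k})=(f+Yv)_{\bar k}$, and $Yv=Zv$ by assumption.
This gives the first two claims. Next,
$D_tf_t=Z\dot\phi-Z\dot\phi=0$. Finally, $Z$ vanishes at a maximum or
minimum point of $f_t$, so $f_t=f$ at such a point.
\end{proof}

From now on $\omega$ is extremal, and $X$ is the $\omega$-gradient of
$s(\omega)$. For potentials $\psi\in\cH$ with $(JX)\psi=0$, the modified
scalar curvature is
\[
R(\psi)=s(\omega_\psi)-\big(s(\omega)+X\psi\big).
\]
Clearly $R(0)=0$. Along any path of such potentials,
(\ref{eq:calculus}) and Lemma \ref{le:potential} give
\begin{equation}\label{eq:R}
D_tR(\phi)=-L\dot\phi,\qquad
R(\phi)\le s(\omega_\phi)+\sup_M|s(\omega)| .
\end{equation}
The following lemma says that the modified K-energy is almost convex
along our paths. Here and below, $C$ denotes various constants
independent of $\ep$, $u$ and $t$.

\begin{lemm}\label{le:convex}
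Suppose that $(JX)u=(JX)\varphi=0$, and let $\phi=\phi^{\ep,u}$. Then
\[
m(t)=-\int_M\dot\phi\,R(\phi)\,\omega_\phi^n
\qquad\text{satisfies}\qquad m'(t)\ge-C\ep^2 .
\]
\end{lemm}

\begin{proof}
By Theorem \ref{th:paths}(1) we have $(JX)\phi_t=0$. So
(\ref{eq:calculus}) and (\ref{eq:R}) apply, and since $c>0$,
\[
m'(t)=\int_M|\cD\dot\phi|^2\,\omega_\phi^n-\int_MR(\phi)\,c\;\omega_\phi^n
\ge-\int_M\Big(s(\omega_\phi)+\sup_M|s(\omega)|\Big)\,c\;\omega_\phi^n .
\]
Now use Theorem \ref{th:paths}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:minimum}]
In this case $X=0$ and $R(\psi)=s(\omega_\psi)-\mu$, so Lemma
\ref{le:convex} applies to every $\varphi\in\cH$. Take $u=0$. Then
$m(0)=0$, and $\bE_\omega(\varphi)=\int_0^1m(t)\,dt\ge-C\ep^2$. Let
$\ep\to0$.
\end{proof}

It remains to prove uniqueness. By a theorem of Calabi \cite{calabi85},
the identity component of the group of holomorphic isometries of an
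extremal metric is a maximal compact connected subgroup of $\Aut_0(M)$.
Any two such subgroups of a connected Lie group are conjugate
\cite{iwasawa}.

\begin{proof}[Proof of Theorem \ref{th:unique}]
After pulling back $\omega_1$ by an element of $\Aut_0(M)$, we may
therefore assume that this identity component is the same group $G$ for
$\omega_1$ and $\omega_2$. Write $\omega_2=\omega$ and
$\omega_1=\omega_\varphi$, where $\varphi$ is made $G$-invariant by
averaging. If a holomorphic vector field $Z$ is a gradient for one of the
two metrics, then $JZ$ lies in the Lie algebra of $G$ and annihilates all
$G$-invariant functions. This verifies the hypotheses of Lemmas
\ref{le:potential} and \ref{le:convex} each time we use them.

\smallskip
\noindent{\it Step 1: $R(\varphi)=0$.} This is the uniqueness of the
extremal vector field, due to Futaki and Mabuchi \cite{FM}, and we include
the argument. Put $f=R(\varphi)$. Its $\omega_\varphi$-gradient is
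$Z=\nabla s(\omega_\varphi)-X$, which is holomorphic because
$\omega_\varphi$ is extremal. Along the path $\phi_t=t\varphi$, let
$f_t=f+Z(\phi_t-\varphi)$. By (\ref{eq:calculus}), (\ref{eq:R}) and Lemma
\ref{le:potential},
\[
\frac d{dt}\int_Mf_t\,R(\phi)\,\omega_\phi^n
=-\int_Mf_t\,L\dot\phi\;\omega_\phi^n
=-\int_M\dot\phi\,Lf_t\;\omega_\phi^n=0 .
\]
The integral on the left is zero at $t=0$ and equals
$\int_MR(\varphi)^2\,\omega_\varphi^n$ at $t=1$.

\smallskip
\noindent{\it Step 2: The function $h$ of Theorem \ref{th:paths} is smooth,
and its $\omega$-gradient is holomorphic.} Let $L_0$ be the operator $L$
of the metric $\omega$. Fix a smooth $G$-invariant function $v$, and
consider $\phi=\phi^{\ep,u}$ with $u=\ep v$ and $\ep$ small. Step 1 gives
$m(1)=0$, so by Lemma \ref{le:convex},
\[
m(0)\le C\ep^2 .
\]
On the other hand, $R(0)=0$ and (\ref{eq:R}) give the Taylor expansion
$R(\ep v)=-\ep L_0v+O(\ep^2)$. We also have
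$\omega_{\ep v}^n=(1+O(\ep))\,\omega^n$, and $\dot\phi_0=h+O(\ep)$ by Theorem
\ref{th:paths}(3). These errors depend on $v$ but are uniform on $M$.
Therefore
\[
m(0)=\ep\int_Mh\,L_0v\;\omega^n+O(\ep^2).
\]
Letting $\ep\to0$ we get $\int_Mh\,L_0v\;\omega^n\le0$. The same holds for
$-v$, so
\[
\int_Mh\,L_0v\;\omega^n=0 .
\]
The function $h=\lim\dot\phi_0^{\ep,0}$ is $G$-invariant, and so are $L_0$
and $\omega$. Hence for an arbitrary smooth $v$ this integral is unchanged
when $v$ is averaged over $G$, and it still vanishes. Thus $L_0h=0$ in the
sense of distributions, and the claim follows by elliptic regularity.

\smallskip
\noindent{\it Step 3: Construction of $\sigma$.} Now let $Z$ be the
$\omega$-gradient of $h$, and let $\sigma_t\in\Aut_0(M)$ be the flow of
$-Z$. We show that $\sigma_1^*\omega_\varphi=\omega$. Take
$\phi=\phi^{\ep,0}$ and put
\[
h_t=h+Z\phi_t,\qquad w_t=\dot\phi_t-h_t .
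\]
By Lemma \ref{le:potential}, $\nabla h_t=Z$ and $D_tw=c$. So Theorem
\ref{th:paths}(2), (3) and (\ref{eq:calculus}) give
\begin{equation}\label{eq:w}
\sup_M|w_0|\le C\ep,\qquad
\int_Mw_1\,\omega_\varphi^n
=\int_Mw_0\,\omega^n+\int_0^1dt\int_Mc\;\omega_\phi^n\le C\ep .
\end{equation}
By Cartan's formula, the Lie derivative of $\omega_{\phi_t}$ along
$Z=\nabla h_t$ is $\ddb h_t$. It follows that
$\partial_t(\sigma_t^*\omega_{\phi_t})=\ddb(w_t\circ\sigma_t)$, and hence
\begin{equation}\label{eq:rho}
\sigma_1^*\omega_\varphi=\omega+\ddb\rho,\qquad
\rho=\int_0^1w_t\circ\sigma_t\;dt .
\end{equation}
The integrand increases with $t$, because $Z=\nabla\dot\phi-\nabla w$ and so
\[
\partial_t(w_t\circ\sigma_t)=(\dot w-Zw)\circ\sigma_t
=\big(c+|\nabla w|^2\big)\circ\sigma_t>0 .
\]
Therefore $w_0\le\rho\le w_1\circ\sigma_1$, and (\ref{eq:w}) yields
\[
0\le\int_M\big(\rho-\min_M\rho\big)\,\sigma_1^*\omega_\varphi^n
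\le\int_M\Big(w_1+\sup_M|w_0|\Big)\,\omega_\varphi^n\le C\ep .
\]
Since $\sigma_1$ does not depend on $\ep$, (\ref{eq:rho}) shows that
$\rho-\min_M\rho$ does not depend on $\ep$ either. So this function
vanishes, and $\sigma_1^*\omega_1=\omega_2$.
\end{proof}

\end{document}
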